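\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rank}{\mathrm{rank}\,}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\pstab}{\mathrm{Stab}^{\mathrm{pt}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the structure codes of framed vertex operator algebras:
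existence, maximal dimension and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which pairs $(C,D)$ of binary codes are the structure codes
of a framed vertex operator algebra (VOA), and how many framed VOAs belong
to each pair. We prove that $\dim D\le 5c/8$ in central charge $c$, with
equality only when $D$ is a direct sum of copies of the Reed--Muller code
$\RM(1,4)$. This follows from a theorem on codes, previously known under
an additional hypothesis: for $r\ge 3$, a binary code of length $n$ whose
weights are divisible by $2^r$ has dimension at most $(r+2)n/2^{r+1}$.
Finally, we show that the number of holomorphic framed VOAs of central
charge $c\in 8\Z$ is $2^{c^2/4+O(c^{9/5})}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A simple vertex operator algebra $V$ is called \emph{framed} if its
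conformal vector is a sum of mutually orthogonal Ising vectors
$e^1,\dots,e^n$. These generate a \emph{frame}
$F\simeq L(1/2,0)^{\otimes n}$, and the central charge is $c=n/2$. The
moonshine VOA is the best known example \cite{DMZ}. The general theory
was begun by Dong, Griess and H\"ohn \cite{DGH} and by Miyamoto \cite{M}.

Two binary codes of length $n$ are attached to a frame. The
\emph{$1/16$-word} of an irreducible $F$-module
$\bigotimes_i L(1/2,h_i)$ marks the positions with $h_i=1/16$. Sorting the
irreducible $F$-submodules of $V$ by this word gives a grading
$V=\bigoplus_{\al\in D}V^\al$ by a code $D$. The component $V^0$ is the
\emph{code VOA}
\[
 V_C=\bigoplus_{\gamma\in C}\ \bigotimes_{i=1}^n L(1/2,\gamma_i/2)
\]
of an even code $C\subset D^\perp$. The codes $(C,D)$ are the
\emph{structure codes} of $V$. The dimension of $D$ is the rank of the
elementary abelian $2$-group generated by the Miyamoto involutions
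$\tau_{e^1},\dots,\tau_{e^n}$.

The main theorem of Lam and Yamauchi \cite[Theorem 5.5]{LY} is a necessary
condition on $(C,D)$: for every non-zero $\al\in D$, the code $C$ contains
a doubly even self-dual code on the support of $\al$. They deduced that
$V$ is a simple current extension of $V_C$ and that each central charge
has only finitely many framed VOAs. They also characterized the structure
codes of the holomorphic ones. On this basis, Betsumiya and Munemasa
\cite{BM} classified the maximal triply even codes of length $48$, and Lam
and Shimakura \cite{LS} showed that there are exactly $56$ holomorphic
framed VOAs of central charge $24$. In another direction, Moriwaki
\cite{Mo} described framed VOAs by finite dimensional non-associative
algebras.

In this paper we sharpen the theorem of Lam and Yamauchi in three ways,
for arbitrary central charge.

First, we make it an exact statement. Put $k=\dim D$ and $l=\dim C^\perp$.
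We show in Theorem \ref{thm:exist} that $(C,D)$ is a pair of structure
codes if and only if
\begin{itemize}
\item[(a)] $C$ is even and $D\subset C^\perp$;
\item[(b)] $\wt(\al)\in 8\Z$ and $\wt(\al\xi)\in 4\Z$ for all $\al\in D$
and $\xi\in C^\perp$;
\item[(c)] $n\in 16\Z$ if $D$ contains the all-one vector $\one$.
\end{itemize}
Here $\al\xi$ is the coordinatewise product. Up to isomorphisms preserving
each $e^i$, the number of framed VOAs with these codes is then $2^\nu$,
where
\begin{equation}\label{eq:nu}
 \nu=kl-\binom{k+1}{2}-\dim (D\cdot C^\perp)+\varepsilon,\qquad
 \varepsilon=\begin{cases}1&\text{if }\one\in D,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This part extends the method of \cite[Section 3]{LS}, where the
holomorphic case is essentially contained.

Second, we find how large $D$ can be. Our main result, Theorem
\ref{thm:main}, says that every framed VOA satisfies
\[
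 \dim D\le \frac{5n}{16}.
\]
The bound is attained whenever $16$ divides $n$, and only by
$D\simeq\RM(1,4)^{\oplus n/16}$. It is the case $r=3$ of Theorem
\ref{thm:div}, which bounds the dimension of a $2^r$-divisible code by
$(r+2)n/2^{r+1}$ and determines the extremal codes. Liu \cite{Liu}
obtained the exact bound and the uniqueness under the hypothesis that a
certain non-zero weight occurs, and verified this hypothesis for $r=3$ in
short lengths. We need no such hypothesis. The point is to prove an
inequality for \emph{pairs} of codes, modelled on the pair $(D,C^\perp)$
in (b). Such pairs admit two transforms whose effects on the total
dimension cancel. The argument is inspired by the $e$-transform in the
proofs of the linear Kneser theorems \cite{HLX,MZ}.

Third, we make the finiteness result quantitative. Let $h(c)$ be the
number of isomorphism classes of holomorphic framed VOAs of central charge
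$c\in 8\Z$. We prove in Theorem \ref{thm:count} that
\[
 \log_2 h(c)=\frac{c^2}{4}+O(c^{9/5}).
\]
The main step is to cover all triply even codes, up to small codimension,
by a small family of codes. It is in the spirit of Sims' enumeration of
$p$-groups \cite{Si}.

\paragraph{Notation and Terminology}
All VOAs are defined over $\C$, and all codes are binary and linear. We
regard $\Z_2^n$ as a ring under the coordinatewise product, with the
standard bilinear form $\la\,,\ra$. For codes $A$, $B$ and a word $\al$,
we write $A\cdot B$ for the span of the products $ab$ with $a\in A$ and
$b\in B$, and we put
\[
 \al A=\{\al a\mid a\in A\},\qquad
 A_\al=\{a\in A\mid \supp(a)\subset\supp(\al)\}.
\]
We often view these two as codes on $\supp(\al)$. A code is
\emph{$2^r$-divisible} if all of its weights are multiples of $2^r$;
\emph{doubly even} and \emph{triply even} refer to $r=2$ and $r=3$. The
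$1/16$-word of an irreducible $V_C$-module $X$ is denoted by $\tau(X)$.
The setwise and pointwise stabilizers of $F$ in $\aut(V)$ are $\stab_V(F)$
and $\pstab_V(F)$. Constants in $O(\cdot)$ are absolute. Results of
\cite{LY,LS} are numbered as in the arXiv versions.

\section{Preliminaries on framed VOAs}

We collect the results on framed VOAs that we shall use. In this section
$C$ is an even code of length $n$, so that $\one\in C^\perp$.

\subsection{Structure codes}

Call $\al\in C^\perp$ \emph{good} if $C_\al$ contains a doubly even code
which is self-dual on $\supp(\al)$. The zero word is good.

\begin{lemma}\label{lem:good}
A word $\al\in C^\perp$ is good if and only if $\wt(\al)\in 8\Z$ and
$\al C^\perp$ is doubly even. In this case $\al C^\perp\subset C$.
\end{lemma}

\begin{proof}
On $\supp(\al)$ the codes $C_\al$ and $\al C^\perp$ are dual to each
other. So a self-dual code $H$ on $\supp(\al)$ lies in $C_\al$ if and only
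if it contains $\al C^\perp$. A doubly even self-dual code has length
divisible by $8$. Conversely, in such a length every doubly even code
containing the all-one vector lies in a doubly even self-dual code
\cite{MST}.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.5, 5.6, 5.11, Corollary 5.10]{LY}}]
\label{thm:LY}\
\begin{enumerate}
\item[(1)] If $V$ has structure codes $(C,D)$, then every $\al\in D$ is
good and $V$ is a $D$-graded simple current extension of $V_C$. It is
holomorphic if and only if $C=D^\perp$.
\item[(2)] Let $D\subset C^\perp$ be a code consisting of good words. Let
$V^\al$, $\al\in D$, be irreducible $V_C$-modules of integral top weight
with $V^0=V_C$, $\tau(V^\al)=\al$ and
$V^\al\boxtimes V^\be\simeq V^{\al+\be}$. Then
$\bigoplus_{\al\in D}V^\al$ is a framed VOA with structure codes $(C,D)$.
\end{enumerate}
\end{theorem}

The VOA in (2) is unique up to an isomorphism which is the identity on
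$V_C$, by the uniqueness of simple current extensions
\cite[Proposition 5.3]{DM}.

\subsection{Modules over a code VOA}

The coset modules $V_{C+\delta}$, $\delta\in\Z_2^n$, are simple currents,
and they form the group $\Z_2^n/C$ under the fusion product. For
$\xi\in\Z_2^n$, let $\sigma_\xi$ be the automorphism of $V_C$ acting by
$(-1)^{\la\xi,\gamma\ra}$ on the summand indexed by $\gamma$. Every
automorphism of $V_C$ fixing $F$ pointwise has this form
\cite[Lemma 6.2]{LY}.

\begin{proposition}[{\cite[Sections 4.2--4.4]{LY}, \cite[Lemma 2.16]{LS}}]
\label{prop:mod}
Let $\al\in C^\perp$ be good. Irreducible $V_C$-modules $X$ with
$\tau(X)=\al$ exist, and they have the following properties.
\begin{enumerate}
\item[(1)] They are self-dual simple currents, and $\Z_2^n/C$ acts simply
transitively on their isomorphism classes by fusion.
\item[(2)] The top weights of $V_{C+\delta}\boxtimes X$ and $X$ differ by
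$\la\delta,\one+\al\ra/2$ modulo $\Z$.
\item[(3)] The conjugate of $X$ by $\sigma_\xi$ is isomorphic to
$V_{C+\al\xi}\boxtimes X$.
\end{enumerate}
\end{proposition}

\section{Framed VOAs with given structure codes}

We now turn Theorem \ref{thm:LY} into a classification. Two framed VOAs
with ordered frames are called \emph{equivalent} if some isomorphism
between them matches the Ising vectors in order.

\begin{theorem}\label{thm:exist}
Codes $C,D\subset\Z_2^n$ are the structure codes of a framed VOA if and
only if they satisfy (a), (b) and (c). In this case there are exactly
$2^\nu$ equivalence classes of such VOAs, with $\nu$ as in \eqref{eq:nu}.
\end{theorem}

\begin{proof}
Conditions (a) and (b) are necessary by Theorem \ref{thm:LY} and Lemma
\ref{lem:good}, so we assume them. Let $R$ be the set of isomorphism
classes of irreducible $V_C$-modules $X$ with $\tau(X)\in D$. By
Proposition \ref{prop:mod}(1), $R$ is an elementary abelian $2$-group
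under fusion, and we have an exact sequence
\[
 0\longrightarrow \Z_2^n/C\longrightarrow R
 \stackrel{\tau}{\longrightarrow} D\longrightarrow 0 .
\]
Since $D$ is triply even, the top weight of $X\in R$ lies in $\frac12\Z$.
Let $q(X)\in\Z_2$ be twice this weight modulo $2$. The $V_C$-modules form
a ribbon category with twist $e^{2\pi\sqrt{-1}L(0)}$ \cite{H}. Hence
$(-1)^{q(X\boxtimes Y)+q(X)+q(Y)}$ is the double braiding of $X$ and $Y$,
which is bimultiplicative on simple currents. Thus $q$ is a quadratic form
on $R$.

Let $\Sigma$ be the set of linear sections $s:D\to R$ of $\tau$ with
$q\circ s=0$. A framed VOA with codes $(C,D)$, together with an
identification of $V^0$ with $V_C$ respecting the ordered frame, gives the
element $\al\mapsto V^\al$ of $\Sigma$. By Theorem \ref{thm:LY}(2) and the
uniqueness stated after it, this correspondence is bijective on
isomorphism classes. Two identifications differ by some $\sigma_\xi$.
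Therefore the equivalence classes correspond to the orbits of
$\{\sigma_\xi\mid\xi\in\Z_2^n\}$ on $\Sigma$.

Fix any linear section $s_0$. The linear sections are the maps
$s_0+\varphi$ with $\varphi\in\Hom(D,\Z_2^n/C)$, a space of dimension
$kl$. By Proposition \ref{prop:mod}(2),
\[
 q\circ(s_0+\varphi)=q\circ s_0+\Lambda\varphi,\qquad
 (\Lambda\varphi)(\al):=\la\varphi(\al),\one+\al\ra .
\]
The linear map $\Lambda$ takes values in the space of quadratic forms on
$D$, which has dimension $\binom{k+1}{2}$. Since $\Z_2^n/C$ is dual to
$C^\perp\supset D+\la\one\ra$, every bilinear form $\Phi$ on
$D\times(D+\la\one\ra)$ can be written as
$\Phi(\al,\be)=\la\varphi(\al),\be\ra$.

If $\one\notin D$, we may prescribe $\Phi$ arbitrarily on $D\times D$ and
put $\Phi(\cdot,\one)=0$. So $\Lambda$ is onto and $\Sigma\neq\emptyset$.

If $\one\in D$, choose coordinates $x_1,\dots,x_k$ on $D$ in which
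$\one=(1,0,\dots,0)$. Every $\Lambda\varphi$ vanishes at $\one$. For
$j\ge2$ and any $i$, the form $\Phi(\al,\be)=x_i(\al)x_j(\be)$ gives
$\Lambda\varphi=x_ix_j$. So the image of $\Lambda$ is the hyperplane of
forms vanishing at $\one$. As $q(s_0(\one))=n/8$ modulo $2$, the set
$\Sigma$ is non-empty exactly when $16$ divides $n$.

This proves the criterion, and shows that
$|\Sigma|=2^{kl-\binom{k+1}{2}+\varepsilon}$ when it holds. By Proposition
\ref{prop:mod}(3), $\sigma_\xi$ adds the map $\al\mapsto\al\xi+C$ to a
section. This map is zero if and only if $\xi\in(D\cdot C^\perp)^\perp$.
Hence every orbit has $|D\cdot C^\perp|$ elements, which gives
\eqref{eq:nu}.
\end{proof}

As a consequence we obtain a mass formula.

\begin{corollary}\label{cor:mass}
Let $(C,D)$ satisfy (a), (b) and (c), and put $G=\aut(C)\cap\aut(D)$. Then
\[
 \sum_{(V,F)}\frac1{|\stab_V(F)|}
 =\frac{2^{(k+1)l-k(k+3)/2+\varepsilon-n}}{|G|},
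\]
where the sum is over the isomorphism classes of pairs $(V,F)$ with
structure codes $(C,D)$ for some ordering of the frame. If $\nu=0$, there
is only one such pair, and every element of $G$ lifts to $\stab_V(F)$.
\end{corollary}

\begin{proof}
The group $G$ acts on the $2^\nu$ equivalence classes by reordering the
frame. The orbits are the classes of pairs $(V,F)$, and the stabilizers
are the groups $\stab_V(F)/\pstab_V(F)$. By \cite[Section 6]{LY},
$\pstab_V(F)$ is an extension of $(D\cdot C^\perp)^\perp/C^\perp$ by
$\Z_2^n/D^\perp$, so its order is $2^{k+n-l-\dim(D\cdot C^\perp)}$. Now
apply the orbit-stabilizer formula.
\end{proof}

\section{Divisible codes and the dimension of $D$}

Condition (b) involves the two codes $D\subset C^\perp$. In this section
we study such pairs for every level of divisibility. We fix $r\ge3$.

\subsection{Two transforms of a pair of codes}

\begin{definition}
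An \emph{$r$-pair} of length $n$ is a pair $(K,P)$ of codes with
$\one\in K\subset P\subset\Z_2^n$ such that $\wt(\kappa p)\in2^{r-1}\Z$
for all $\kappa\in K$ and $p\in P$. Its \emph{size} is $\dim K+\dim P$.
\end{definition}

The next lemma is a form of Ward's weight polarization \cite{W}.

\begin{lemma}\label{lem:polar}
Let $K$ and $P$ be codes spanned by sets $S$ and $T$, respectively. Then
$\wt(\kappa p)\in2^{r-1}\Z$ for all $\kappa\in K$ and $p\in P$ if and only
if
\begin{equation}\label{eq:polar}
 2^{a+b-2}\,\wt(\kappa_1\cdots\kappa_a\,p_1\cdots p_b)\in 2^{r-1}\Z
\end{equation}
for all $a,b\ge1$, $\kappa_i\in S$ and $p_j\in T$.
\end{lemma}

\begin{proof}
View words as $0/1$-vectors in $\Z^n$ and write $\oplus$ for the sum
modulo $2$. With $I$ running over the non-empty subsets of
$\{1,\dots,a\}$, we have
\[
 \bigoplus_{i=1}^a x_i=\sum_I(-2)^{|I|-1}\prod_{i\in I}x_i,\qquad
 (-2)^{a-1}\prod_{i=1}^a x_i=\sum_I(-1)^{a-|I|}\bigoplus_{i\in I}x_i .
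\]
Expanding $\kappa$ and $p$ by the first identity shows that
\eqref{eq:polar} is sufficient. Expanding $\kappa_1\cdots\kappa_a$ and
$p_1\cdots p_b$ by the second shows that it is necessary.
\end{proof}

For a code $A$ and a word $\al$, put
\[
 A[\al]:=\{x\in A\mid \al x\in A\}=A_\al\oplus A_{\one+\al}.
\]

\begin{lemma}\label{lem:transform}
Let $(K,P)$ be an $r$-pair, let $\al\in K$, and put $L=K\cap P[\al]$. Then
\[
 (K',P')=(K[\al],\ P+\al P)\quad\text{and}\quad
 (K'',P'')=(K+\al L,\ K+P[\al])
\]
are $r$-pairs, and the average of their sizes is the size of $(K,P)$.
\end{lemma}

\begin{proof}
Clearly $\one\in K'\subset P'$. An element of $P'$ has the form
$\al p_1+(\one+\al)p_2$ with $p_1,p_2\in P$. Its product with
$\kappa\in K'$ is the sum of the words $(\al\kappa)p_1$ and
$((\one+\al)\kappa)p_2$, which have disjoint supports. Both have weight in
$2^{r-1}\Z$, because $\al\kappa$ and $(\one+\al)\kappa$ lie in $K$. So
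$(K',P')$ is an $r$-pair.

Since $\al^2=\al$, we have $\al L\subset P[\al]$. Hence
$\one\in K''\subset P''\subset P$. We check \eqref{eq:polar} for
$S=K\cup\al L$ and $T=K\cup P[\al]$. By Lemma \ref{lem:polar} for $(K,P)$,
it holds for any product of $a+b$ elements of $P$ at least one of which
lies in $K$. If no factor lies in $K$, then $\kappa_1=\al\be$ with
$\be\in L$, and $p_1\in P[\al]$. In this case we write
\[
 \kappa_1p_1=\be\,(\al p_1),\qquad \be\in K,\quad \al p_1\in P,
\]
and we are back in the previous case with the same number of factors. So
$(K'',P'')$ is an $r$-pair.

Multiplication by $\al$ gives surjections $P\to P'/P$ and $L\to K''/K$,
with kernels $P[\al]$ and $K[\al]$. Therefore
\begin{align*}
 \dim K'&=\dim K[\al], & \dim P'&=2\dim P-\dim P[\al],\\
 \dim K''&=\dim K+\dim L-\dim K[\al], &
 \dim P''&=\dim K+\dim P[\al]-\dim L .
\end{align*}
These four numbers add up to $2(\dim K+\dim P)$.
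\end{proof}

\subsection{The maximal dimension}

\begin{theorem}\label{thm:div}
Let $r\ge3$.
\begin{enumerate}
\item[(1)] Every $r$-pair of length $n$ has size at most $(r+2)n/2^r$.
\item[(2)] Every $2^r$-divisible code $D$ of length $n$ satisfies
$\dim D\le (r+2)n/2^{r+1}$.
\item[(3)] Equality holds in (2) if and only if $D$ is equivalent to a
direct sum of copies of $\RM(1,r+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The inequality in (2) also holds for $r=2$, since a doubly even code is
self-orthogonal. So by induction we may assume it for $r-1$.

Let $Q$ be a $2^{r-1}$-divisible code of length $w>0$ containing the
all-one vector. We claim that
\begin{equation}\label{eq:block}
 1+\dim Q\le\frac{(r+2)w}{2^r},\qquad\text{with equality only if }w=2^r .
\end{equation}
Indeed, $w$ is a multiple of $2^{r-1}$. If $w=2^{r-1}$, then $\dim Q=1$,
and $2<(r+2)/2$. If $w\ge2^r$, we add $1\le w/2^r$ to the inductive bound
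$\dim Q\le(r+1)w/2^r$.

(1) Among the $r$-pairs of length $n$ and of maximal size, choose $(K,P)$
with $\dim K$ minimal. Let $\al\in K$. Neither pair in Lemma
\ref{lem:transform} is larger than $(K,P)$, so both have maximal size. The
minimality of $\dim K$ gives $K[\al]=K$. Thus $K$ is a subring of
$\Z_2^n$, and so it has a basis $u_1,\dots,u_m$ whose supports partition
the coordinates. Each $u_jP$ is $2^{r-1}$-divisible and contains $u_j$. By
\eqref{eq:block},
\[
 \dim K+\dim P\le\sum_{j=1}^m(1+\dim u_jP)\le\frac{(r+2)n}{2^r}.
\]

(2) If $\one\in D$, then $(D,D)$ is an $r$-pair, because
$2\wt(xy)=\wt(x)+\wt(y)-\wt(x+y)$. So (1) applies. If $\one\notin D$, take
the direct sum of $2^r$ copies of $D$ and adjoin the all-one vector. This
is a $2^r$-divisible code of length $2^rn$ and dimension $2^r\dim D+1$. By
the first case, (2) holds for $D$ with strict inequality.

(3) The code $\RM(1,r+1)$ is $2^r$-divisible of length $2^{r+1}$ and
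dimension $r+2$, so its direct sums attain the bound. Conversely, suppose
that $D$ attains it. We have just seen that $\one\in D$. For $\al\in D$,
consider the $r$-pairs
\[
 (D_\al,\ \al D)\ \text{ on }\supp(\al),\qquad
 (D_{\one+\al},\ (\one+\al)D)\ \text{ on }\supp(\one+\al).
\]
Their sizes add up to $2\dim D$, since
\[
 \dim D=\dim D_\al+\dim(\one+\al)D=\dim D_{\one+\al}+\dim\al D .
\]
Hence both attain the bound in (1). If $\al\ne0$ has minimal support, then
$D_\al=\la\al\ra$, and \eqref{eq:block} forces $\wt(\al)=2^r$. The words
of minimal support span $D$, so $D$ is spanned by words of weight $2^r$.

By a theorem of Kiermaier and Kurz \cite[Theorem 1]{KK}, a $2^r$-divisible
code spanned by words of weight $2^r$ is, apart from zero coordinates, a
direct sum of codes of the following kinds, where $j$ is the dimension:
\begin{itemize}
\item repeated simplex codes of length $2^{r+1}(1-2^{-j})$, with
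$1\le j\le r+1$;
\item repeated first order Reed--Muller codes of length $2^{r+1}$, with
$3\le j\le r+2$;
\item repeated parity check codes of length $2^{r-1}(j+1)$, with $j\ge4$.
\end{itemize}
The ratio of dimension to length, multiplied by $2^{r+1}$, is
$j+j/(2^j-1)$, $j$ and $4j/(j+1)$, respectively. It is smaller than $r+2$
except for the second kind with $j=r+2$, which is $\RM(1,r+1)$.
\end{proof}

We can now prove our main theorem on structure codes.

\begin{theorem}\label{thm:main}
Let $V$ be a framed VOA with structure codes $(C,D)$ of length $n$.
\begin{enumerate}
\item[(1)] We have $\dim D\le 5n/16$. Equality holds if and only if
$n\in16\Z$ and $D\simeq\RM(1,4)^{\oplus n/16}$, and then $V$ is
holomorphic.
\item[(2)] If $\one\in D$, then $\dim C-\dim D\ge 3n/8$.
\end{enumerate}
For every $n\in16\Z$, the values of $\dim D$ for holomorphic framed VOAs
of central charge $n/2$ are exactly $1,2,\dots,5n/16$.
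\end{theorem}

\begin{proof}
The code $D$ is triply even, so the bound in (1) and its equality case
follow from Theorem \ref{thm:div}. We have
$\RM(1,4)\cdot\RM(1,4)=\RM(2,4)=\RM(1,4)^\perp$. So in the case of
equality, Lemma \ref{lem:good} gives
\[
 D^\perp=D\cdot D\subset D\cdot C^\perp\subset C\subset D^\perp,
\]
and $V$ is holomorphic. If $\one\in D$, then $(D,C^\perp)$ is a $3$-pair
by (a) and (b). Hence $\dim D+n-\dim C\le5n/8$, which is (2).

If $V$ is holomorphic, then $\one\in C^\perp=D$, so $\dim D\ge1$.
Conversely, for each subcode $D$ of $\RM(1,4)^{\oplus n/16}$ containing
$\one$, the pair $(D^\perp,D)$ satisfies (a), (b) and (c).
\end{proof}

\begin{remark}
The extremal code is unique, but the VOA with its ordered frame is not.
For $D=\RM(1,4)^{\oplus m}$, formula \eqref{eq:nu} gives
$\nu=\binom{5m}{2}+1-11m$, which vanishes only for $m=1$. For lengths not
divisible by $16$, where there are no holomorphic framed VOAs, we do not
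determine the exact maximum of $\dim D$.
\end{remark}

\section{The number of holomorphic framed VOAs}

By Theorem \ref{thm:exist}, a triply even code of dimension $k$ carries at
most $2^{\binom k2+1}$ holomorphic framed VOAs. We therefore have to count
triply even codes with the weight $2^{k^2/2}$.

Call a code \emph{triorthogonal} if $\wt(xyz)$ is even for all codewords
$x,y,z$, not necessarily distinct. Triply even codes are triorthogonal by
Lemma \ref{lem:polar}. In this section $n$ is even, and a dimension or
codimension is called \emph{small} if it is $O(n^{4/5})$. A given code of
length $n$ has $2^{O(n^{9/5})}$ subcodes of small dimension or small
codimension.

\subsection{Covering triorthogonal codes}

The second half of the next proof is an elementary comparison between the
bias of a trilinear form and its slice rank. See \cite{AKZ,CM} for sharper
results of this type.

\begin{lemma}\label{lem:finger}
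There is a family $\mathcal Q$ of $2^{O(n^{9/5})}$ codes of length $n$
with the following property. For all codes $A,B\subset\Z_2^n$ there are
$Q\in\mathcal Q$ and subcodes $A'\subset A$, $B'\subset B$ of small
codimension such that
\[
 A'\cdot B'\subset Q\subset A\cdot B .
\]
\end{lemma}

\begin{proof}
It suffices to find $Q$ of the form $A_0\cdot B_0+W$, where $A_0$, $B_0$
and $W$ have small dimension. Put $t=\lceil n^{1/5}\rceil$ and
$\rho=t^2+t$.

Start with $A_0=B_0=0$. As long as there are $a_1,\dots,a_t\in A$ and
$b_1,\dots,b_t\in B$ whose $t^2$ products $a_ib_j$ are linearly
independent modulo $A_0\cdot B_0$, adjoin the $a_i$ to $A_0$ and the $b_j$
to $B_0$. This stops after at most $n/t^2$ steps, so $A_0$ and $B_0$ have
dimension at most $n/t$. Let
\[
 \phi:A\times B\longrightarrow (A\cdot B)/(A_0\cdot B_0)
\]
be the product map, and put $Z=\{a\in A\mid\rank\phi(a,\cdot)<\rho\}$.

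We claim that every $t$-dimensional subspace $T\subset A$ contains a
non-zero element of $Z$. Suppose not. Let $b_1,\dots,b_j\in B$ with $j<t$,
and put $U=\sum_{i\le j}\phi(T,b_i)$, so that $\dim U\le t^2-t$. For
non-zero $a\in T$, the proportion of $b\in B$ with $\phi(a,b)\in U$ is at
most $2^{\dim U-\rho}\le2^{-2t}$. So some $b_{j+1}$ satisfies
$\phi(a,b_{j+1})\notin U$ for all non-zero $a\in T$, and adjoining it
raises $\dim U$ by $t$. Starting from $j=0$, we obtain $t^2$ independent
products, contrary to the choice of $A_0$ and $B_0$.

Now take a subspace $T$ which is maximal subject to $T\cap Z=\{0\}$. Then
$\dim T<t$ by the claim, and $A=T+Z$ by maximality. So $|Z|\ge2^{-t}|A|$,
and the span $A'$ of $Z$ has codimension less than $t$. For uniformly
random $a\in A$ and $b\in B$ we get
\begin{equation}\label{eq:bias}
 \Pr[\phi(a,b)=0]=\mathbb E_a\,2^{-\rank\phi(a,\cdot)}\ge2^{-t-\rho}.
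\end{equation}

For a sequence $x_1,x_2,\dots$ in $Z$, put
\[
 B^{(j)}=\bigcap_{i\le j}\ker\phi(x_i,\cdot),\qquad
 W^{(j)}=\sum_{i\le j}\phi(x_i,B),
\]
with $B^{(0)}=B$ and $W^{(0)}=0$. Choose successively $x_j\in Z$ and
$y_j\in B^{(j-1)}$ with $\phi(x_j,y_j)\notin W^{(j-1)}$ for as long as
possible, say for $j=1,\dots,N$. Then
$\phi(A',B^{(N)})\subset W^{(N)}$. Moreover, the codimension of $B^{(N)}$
and the dimension of $W^{(N)}$ are at most $N\rho$.

To bound $N$, take linear forms $f_j$ which vanish on $W^{(j-1)}$ and
satisfy $f_j(\phi(x_j,y_j))=1$. Put $\lambda_j(b)=f_j(\phi(x_j,b))$. We
have $\lambda_j(y_j)=1$ and $\lambda_i(y_j)=0$ for $i<j$, so
$\lambda_1,\dots,\lambda_N$ are linearly independent. If $\lambda_j(b)=1$,
then $\phi(x_j,b)$ is not in the span of the $\phi(x_i,b)$ with $i<j$.
Hence $\rank\phi(\cdot,b)\ge|\{j\mid\lambda_j(b)=1\}|$, and
\[
 \Pr[\phi(a,b)=0]=\mathbb E_b\,2^{-\rank\phi(\cdot,b)}\le(3/4)^N .
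\]
Comparing with \eqref{eq:bias} gives $N=O(t^2)$, so $N\rho$ is small. Take
$B'=B^{(N)}$, and let $Q$ be the preimage of $W^{(N)}$ in $A\cdot B$.
\end{proof}

\begin{proposition}\label{prop:cover}
There is a family $\mathcal M$ of $2^{O(n^{9/5})}$ triorthogonal codes of
length $n$, each containing $\one$, with the following property. For every
triorthogonal code $D$ of length $n$, there is $M\in\mathcal M$ such that
$D\cap M$ has small codimension in $D$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:finger} to $(D,D)$ and put $D_1=A'\cap B'$. This
gives $Q_1\in\mathcal Q$ with $D_1\cdot D_1\subset Q_1\subset D\cdot D$.
The code $E=Q_1^\perp$ contains $D$, and $D_1$ is orthogonal to
$D_1\cdot E$.

Next apply the lemma to $(D_1,E)$. We get $Q_2\in\mathcal Q$ and subcodes
$D_2\subset D_1$, $E_1\subset E$ of small codimension with
$D_2\cdot E_1\subset Q_2\subset D_1\cdot E$. The code $E_2=Q_2^\perp$
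contains $D_1$ and is orthogonal to $D_2\cdot E_1$. Hence
$E_3=(E_1\cdot E_2)^\perp$ contains $D_2$.

By the definition of $E_3$, the code $E_1\cap E_2\cap E_3$ is
triorthogonal. It contains $D_2\cap E_1$, which has small codimension in
$D$ because $D\subset E$. It is determined by $Q_1$, $Q_2$ and the subcode
$E_1$ of $Q_1^\perp$, so there are $2^{O(n^{9/5})}$ possibilities for it.
Finally, adjoining $\one$ preserves triorthogonality since $n$ is even.
\end{proof}

\subsection{Triply even subcodes of a triorthogonal code}

We use Kneser's theorem for codes, due to Mirandola and Z\'emor
\cite[Theorem 3.3]{MZ}. It states that non-zero codes $A$, $B$ satisfy
\[
 \dim A\cdot B\ge\dim A+\dim B-\dim\mathrm{St}(A\cdot B),
 \qquad \mathrm{St}(X):=\{u\mid uX\subset X\}.
\]

\begin{lemma}\label{lem:proj}
Let $M$ be a triorthogonal code of length $n_1$ containing the all-one
vector, and suppose that the columns of a generator matrix are distinct.
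Then $\dim M\le7n_1/20$.
\end{lemma}

\begin{proof}
The ring $\mathrm{St}(M\cdot M)$ has a basis whose supports partition the
coordinates. Let $u$ be a member of this basis, and put $w=\wt(u)$ and
$d=\dim uM$. It suffices to show that $d\le7w/20$.

The code $uM\cdot uM=u(M\cdot M)$ lies in $M\cdot M\subset M^\perp$, so
$uM$ is triorthogonal. On $\supp(u)$, the stabilizer of $uM\cdot uM$ is
$\la u\ra$. Kneser's theorem gives
\[
 2d-1\le\dim (uM\cdot uM)\le w-d,
\]
so $d\le(w+1)/3$. The columns of $uM$ are $w$ distinct points of an affine
space of dimension $d-1$. Every polynomial of degree at most $3$ sums to
zero over these points. They thus form the support of a non-zero word of
$\RM(3,d-1)^\perp$, so $w$ is even and $w\ge16$. For $w=16$ and $w=18$ we
get $d\le5$ and $d\le6$, and for $w\ge20$ we have $(w+1)/3\le7w/20$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $M\subset\Z_2^n$ be a triorthogonal code containing $\one$. Then
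\[
 \sum_U 2^{(\dim U)^2/2}\le2^{n^2/16+O(n)},
\]
where $U$ runs over the triply even subcodes of $M$.
\end{lemma}

\begin{proof}
Remove pairs of equal columns from a generator matrix of $M$ until the
remaining $n_1$ columns are distinct, and write $n=n_1+2y$. The projection
$M_1$ of $M$ to the remaining coordinates is triorthogonal. So
$m:=\dim M_1\le7n_1/20$ by Lemma \ref{lem:proj}. The code $M$ lies in the
triorthogonal code $\widehat M=M_1\oplus\la(11)\ra^{\oplus y}$.

By triorthogonality, $(x,x')\mapsto\wt(xx')/2 \bmod 2$ is a symmetric
bilinear form on $\widehat M$. Every triply even subcode is totally
isotropic for it. The second summand of $\widehat M$ is non-degenerate and
orthogonal to the first. So the radical $J$ has dimension $z\le m$. Let
$s=m+y-z$ be the rank of the form.

We count the totally isotropic subspaces $U$ with $\dim(U\cap J)=a$ and
$\dim U=a+b$. Here $b\le s/2$. There are at most $2^{a(z-a)+2}$ choices
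for $U\cap J$. There are at most $\prod_{i=0}^{b-1}2^{s-i}$ choices for an
ordered basis of the image of $U$ in $\widehat M/J$, and each image has at
least $2^{b^2-2}$ ordered bases. Given $U\cap J$ and the image, there are
$2^{b(z-a)}$ subspaces $U$. So the number of such $U$ is at most
$2^{g+O(n)}$, where
\[
 g=(a+b)(z-a)+bs-\tfrac32b^2 .
\]
Since $b\le s/2$,
\[
 g+\frac{(a+b)^2}{2}=\Bigl(az-\frac{a^2}2\Bigr)+b(z+s-b)
 \le\frac{z^2}2+\frac s2\Bigl(z+\frac s2\Bigr)=\frac{(m+y)^2+z^2}{4}.
\]
Finally,
\[
 (m+y)^2+z^2\le2m^2+2my+y^2\le\frac{49}{200}n_1^2+\frac7{10}n_1y+y^2
 \le\Bigl(\frac{n_1}2+y\Bigr)^2=\frac{n^2}4 .
\]
Summing over $a$ and $b$ proves the lemma.
\end{proof}

\subsection{The asymptotic formula}

\begin{theorem}\label{thm:count}
For positive $c\in8\Z$, the number $h(c)$ of isomorphism classes of
holomorphic framed VOAs of central charge $c$ satisfies
\[
 \frac{c^2}4-O(c\log c)\le\log_2h(c)\le\frac{c^2}4+O(c^{9/5}).
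\]
The same bounds hold for the number of equivalence classes of such VOAs
with an ordered frame.
\end{theorem}

\begin{proof}
It suffices to prove the upper bound with ordered frames and the lower
bound without them. Put $n=2c$.

By Theorem \ref{thm:exist}, the number of equivalence classes is at most
$2\sum_D2^{(\dim D)^2/2}$, where $D$ runs over the triply even codes of
length $n$. By Proposition \ref{prop:cover}, each $D$ is spanned by a
triply even subcode $U$ of some $M\in\mathcal M$ together with
$O(n^{4/5})$ further words. There are $2^{O(n^{9/5})}$ choices for $M$ and
these words, and $(\dim D)^2\le(\dim U)^2+O(n^{9/5})$. Lemma \ref{lem:sub}
now bounds the sum by $2^{n^2/16+O(n^{9/5})}$, as required.

For the lower bound we use Type II codes over $\Z_4$, that is, self-dual
codes whose Euclidean weights are divisible by $8$. There are
$\prod_{i=0}^{c/2-2}(2^i+1)$ doubly even self-dual binary codes of length
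$c$ \cite{MST}. Each is the reduction modulo $2$ of
$2^{1+\binom{c/2}{2}}$ Type II codes \cite{G}. This gives at least
$2^{c^2/4-O(c)}$ Type II codes $\mathcal C$. They give distinct even
unimodular lattices
\[
 L=\tfrac12\{x\in\Z^c\mid x\bmod4\in\mathcal C\}\supset2\Z^c .
\]
Since $L$ contains $c$ mutually orthogonal vectors of norm $4$, the
holomorphic VOA $V_L$ is framed \cite{DMZ,DGH}. It determines $L$ up to
isometry, because $L$ is the lattice of weights for a Cartan subalgebra of
the reductive Lie algebra $(V_L)_1$, and these subalgebras are conjugate
under $\aut(V_L)$.

A vector of norm $4$ in $\frac12\Z^c$ is half a sum of at most $16$ signed
standard basis vectors. So $L$ has at most $(2c+1)^{16}$ such vectors. Let
$L'$ be another lattice of our family. An isometry $L'\to L$, and hence
$L'$ itself, is determined by the images of the standard basis of $2\Z^c$.
Thus each isometry class contains at most $(2c+1)^{16c}$ of our lattices,
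and the lower bound follows.
\end{proof}

\begin{remark}
In central charge $24$, framed VOAs account for $56$ of the $71$ cases in
Schellekens' list \cite{LS}. In large central charge they are rare. The
Minkowski--Siegel mass formula gives at least $c^{(1/4+o(1))c^2}$ even
unimodular lattices of rank $c$, which is far more than $h(c)$. We do not
know the true order of the error term in Theorem \ref{thm:count}.
\end{remark}

\end{document}
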